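\documentclass[11pt]{article}

\title{Short Proofs of the General Point-to-Set Principle\\ and the Hyperspace Packing Dimension Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dimm}{\overline{\dim}_{\mathcal{M}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dimpack}{{\dim}_{\mathrm{P}}}
\newcommand{\dimh}{{\dim}_{\mathrm{H}}}
\newcommand{\Dim}{\mathrm{Dim}}
\newcommand{\diam}{\mathrm{diam}}
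\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\rhoH}{\rho_{\mathrm{H}}}
\newcommand{\jump}{\widetilde{\varphi}}

\begin{document}
\maketitle

\begin{abstract}
J. Lutz, N. Lutz, and Mayordomo extended the \emph{point-to-set principle} to separable metric spaces and gauge families. They used it to prove that suitably gauged packing and upper Minkowski dimensions coincide on the hyperspace of every compact set. We give short, self-contained proofs of the principle and of this theorem.

Our proof of the hyperspace theorem uses no computability. Its main step is to toss a fair coin for each term of one convergent sequence. It needs only one of the three original hypotheses on the gauge family, and it determines the packing dimension of the hyperspace of \emph{every} set $E$ as the supremum of the local upper Minkowski dimensions of $E$. In particular, the hyperspace packing dimension theorem, which was proven for analytic sets, holds for all sets. Our proof of the principle lists balls in decreasing order of radius and describes each one by its position in the list.
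\end{abstract}

\section{Introduction}\label{sec:intro}

The point-to-set principle of J. Lutz and N. Lutz~\cite{LutLut18} expresses the Hausdorff and packing dimensions of a subset of $\R^n$ through the relativized algorithmic dimensions of its points. It has led to new theorems of classical fractal geometry, and these have prompted a search for elementary proofs. Orponen~\cite{Orpo21}, for instance, found combinatorial proofs of two projection theorems of N. Lutz and Stull. This paper simplifies the proofs of the three main results of J. Lutz, N. Lutz, and Mayordomo~\cite{LLM}, which we now recall. (Definitions appear in the sections below.)

Let $X$ be a separable metric space and $\varphi$ a gauge family. The first two results~\cite[Theorems 4.1 and 4.2]{LLM} form the \emph{general point-to-set principle}: under suitable conditions on $\varphi$, every $E\subseteq X$ satisfies
\begin{equation}\label{eq:p2s}
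\dimh^\varphi(E)=\adjustlimits\min_{A\subseteq\N}\sup_{x\in E}\dim^{\varphi,A}(x)
\quad\text{and}\quad
\dimpack^\varphi(E)=\adjustlimits\min_{A\subseteq\N}\sup_{x\in E}\Dim^{\varphi,A}(x).
\end{equation}
The third~\cite[Theorem 5.2]{LLM} concerns the hyperspace $\cK(E)$ of nonempty compact subsets of $E$, measured with the jump $\jump$ of $\varphi$. It states that
\begin{equation}\label{eq:compact}
\dimpack^{\jump}(\cK(E))=\Dimm^{\jump}(\cK(E))
\end{equation}
for compact $E$, provided that $\varphi$ is weakly doubling, has a precision family, and satisfies $\varphi_s(\delta)=O(1/\log\log(1/\delta))$. From~\eqref{eq:compact} and a theorem of Joyce and Preiss~\cite{JoyPre95} on compact subsets of analytic sets, the \emph{hyperspace packing dimension theorem}
\begin{equation}\label{eq:hpdt}
\dimpack^{\jump}(\cK(E))\geq\dimpack^\varphi(E)
\end{equation}
is deduced for analytic $E$ and doubling $\varphi$~\cite[Theorem 5.4]{LLM}.

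The original proof of~\eqref{eq:compact} combines~\eqref{eq:p2s}, a gauged form of Tricot's characterization of packing dimension~\cite{Tric82}, a Minkowski dimension theorem for hyperspaces, and a recursive construction of a compact set that has high Kolmogorov complexity relative to a growing sequence of oracles. We work directly from the definition of packing measure. Our main result (Theorem~\ref{thm:main}) is that, for every weakly doubling $\varphi$ and \emph{every} $E\subseteq X$,
\begin{equation}\label{eq:formula}
\dimpack^{\jump}(\cK(E))=\adjustlimits\sup_{x\in E}\inf_{r>0}\Dimm^\varphi(E\cap B_r(x)).
\end{equation}
The lower bound comes from taking a random subset of a sequence that converges to $x$. The upper bound comes from covering $E$ by countably many balls, and the same cover gives~\eqref{eq:compact} and~\eqref{eq:hpdt}. Thus~\eqref{eq:compact} needs neither a precision family nor the $\log\log$ condition, and~\eqref{eq:hpdt} needs neither analyticity nor the theorem of Joyce and Preiss. This argument is in Section~\ref{sec:hyper} and depends only on Section~\ref{sec:classical}.

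Sections~\ref{sec:alg} and~\ref{sec:p2s} prove~\eqref{eq:p2s}. The simplification here is that a description never has to specify a scale or a cover. It is just a position in a list. As a result, the inequalities ``$\geq$'' in~\eqref{eq:p2s} hold for all gauge families, whereas the packing inequality previously required weak doubling and the $\log\log$ condition.

Two points about the statements in~\cite{LLM} need attention. First, a packing ball of radius $r$ must be assigned diameter $2r$, as it is in the proofs there; otherwise~\eqref{eq:compact} is false. Second, the inequalities ``$\leq$'' in~\eqref{eq:p2s} are stated there assuming only a precision family, and in that generality they are off by a factor of 2 in the scale. We prove them as stated for weakly doubling families, and with the factor corrected for all other families that have a precision family (Remark~\ref{rem:half}). The appendix gives a counterexample for each point.

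Several of our ingredients have earlier sources. Dimensions of hyperspaces under exponential gauges were studied by McClure~\cite{McC95,McC96}. As noted in~\cite{LLM}, his work implicitly contains the Minkowski dimension theorem for totally bounded sets and doubling gauges, and~\eqref{eq:hpdt} for $\sigma$-compact sets. Lemma~\ref{lem:count} is the easy half of that Minkowski dimension theorem. The idea of placing configurations in shrinking balls around a point of large local dimension is taken from~\cite{LLM}; Balka, Elekes, and Kiss~\cite{BEK} build families of convergent sequences in a similar way. The use we make of coin tossing is an instance of the mass distribution principle~\cite{Falc14}. Mayordomo~\cite{Mayo22} observed that the oracle in the point-to-set principle amounts to an enumeration of a dense set. Miyabe~\cite{Miya26} recently derived the un-gauged principle in $\R^n$ from a classical coding theorem, using Kraft's inequality and Tricot's characterization. Our inequalities ``$\leq$'' follow the counting arguments of~\cite{LutLut18,LLM}.

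\section{Gauged Classical Dimensions}\label{sec:classical}

Throughout, $(X,\rho)$ is a separable metric space, and $B_r(x)$ is the open ball of radius $r$ about $x$. A set is \emph{$\delta$-separated} if its distinct points are at distance at least $\delta$. Asymptotic notation in $\delta$ refers to $\delta\to0^+$. Apart from the terms ``weakly doubling'' and ``summable,'' our terminology is that of~\cite{LLM}.

\begin{defn}[gauge families]
A \emph{gauge function} is a continuous, nondecreasing $g:[0,\infty)\to[0,\infty)$ with $g^{-1}(0)=\{0\}$. A \emph{gauge family} $\varphi$ consists of gauge functions $\varphi_s$, for $s\in(0,\infty)$, such that $\varphi_t(\delta)=o(\varphi_s(\delta))$ whenever $s<t$. Its \emph{jump} is the gauge family $\jump_s=2^{-1/\varphi_s}$, where $\jump_s(0)=0$.

We call $\varphi$ \emph{weakly doubling} if $\varphi_t(2\delta)=O(\varphi_s(\delta))$ whenever $s<t$. A \emph{precision family} for $\varphi$ consists of sequences $\alpha_s:\N\to\Q^+$ tending to 0 such that, whenever $s<t$,
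\[\varphi_s(\alpha_s(r))=O(\varphi_s(\alpha_s(r+1)))\ \text{ as } r\to\infty
\quad\text{and}\quad
\sum_{r\in\N}\frac{\varphi_t(\alpha_s(r))}{\varphi_s(\alpha_s(r))}<\infty.\]
\end{defn}

The canonical family $\theta_s(\delta)=\delta^s$ is weakly doubling and has a precision family. Every family of doubling gauge functions is weakly doubling. By passing through a parameter between $s$ and $t$, we see that weak doubling implies
\begin{equation}\label{eq:doubling}
\varphi_t(2\delta)=o(\varphi_s(\delta))\quad\text{whenever }s<t.
\end{equation}

\begin{defn}[gauged measures and dimensions]
Let $E\subseteq X$, and let $g$ be a gauge function. The \emph{Hausdorff measure} $H^g(E)$ is the limit as $\delta\to0^+$ of $\inf\sum_j g(\diam(U_j))$, taken over countable covers of $E$ by sets $U_j$ of diameter at most $\delta$.

A \emph{$\delta$-packing} of $E$ is a countable collection of disjoint balls $B_{r_j}(x_j)$ with $x_j\in E$ and $2r_j\leq\delta$. Let $P^g_\delta(E)$ be the supremum of $\sum_j g(2r_j)$ over these packings, and let $P^g_0(E)=\lim_{\delta\to0^+}P^g_\delta(E)$. The \emph{packing measure} $P^g(E)$ is the infimum of $\sum_iP_0^g(E_i)$ over countable covers $\{E_i\}$ of $E$.

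Let $N(E,\delta)\in\N\cup\{\infty\}$ be the least number of balls of radius $\delta$ that cover $E$. The \emph{$\varphi$-gauged Hausdorff, packing,} and \emph{upper Minkowski dimensions} of $E$ are
\begin{gather*}
\dimh^\varphi(E)=\inf\{s\mid H^{\varphi_s}(E)=0\},\qquad
\dimpack^\varphi(E)=\inf\{s\mid P^{\varphi_s}(E)=0\},\\
\Dimm^\varphi(E)=\inf\Big\{s\;\Big|\;\limsup_{\delta\to0^+}N(E,\delta)\varphi_s(\delta)=0\Big\},
\end{gather*}
where $\inf\emptyset=\infty$.
\end{defn}

We use the following immediate facts freely. Every $s$ larger than one of these dimensions satisfies the condition that defines it. The dimension of a union is the supremum of the dimensions of its parts, for countable unions in the Hausdorff and packing cases and for finite unions in the Minkowski case. Finally, since the balls of radius $\delta/2$ about the points of a $\delta$-separated set are disjoint,
\begin{equation}\label{eq:sep}
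|S|\,g(\delta)\leq P_\delta^g(E)\quad\text{for every $\delta$-separated }S\subseteq E.
\end{equation}

All of our upper bounds on Hausdorff and packing measures reduce to the convergence of one series.

\begin{defn}[summable family]
For a gauge family $\psi$, $s>0$, and $k\geq1$, let
\[e_k(\psi_s)=\max\{\delta\in[0,1]\mid\psi_s(\delta)\leq1/k\}.\]
These numbers are positive and tend monotonically to 0. We call $\psi$ \emph{summable} if $\sum_k\psi_t(2e_k(\psi_s))<\infty$ whenever $s<t$.
\end{defn}

\begin{lemma}\label{lem:summable}
Let $\varphi$ be a gauge family.
\begin{enumerate}
\item If $\varphi$ is weakly doubling, then $\jump$ is summable.
\item If $\varphi$ has a precision family, then $\sum_k\varphi_t(e_k(\varphi_s))<\infty$ whenever $s<t$. If $\varphi$ is also weakly doubling, then $\varphi$ is summable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s<t$.
\begin{enumerate}
\item For small $\delta$,~\eqref{eq:doubling} gives $\varphi_t(2\delta)\leq\varphi_s(\delta)/2$, that is, $\jump_t(2\delta)\leq\jump_s(\delta)^2$. So the $k$th term of the series is eventually at most $1/k^2$.
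\item Write $e_k=e_k(\varphi_s)$ and $\alpha=\alpha_s$. Assign each large $k$ to the greatest $r$ with $e_k\leq\alpha(r)$. Then $\alpha(r+1)<e_k$, so $k\leq1/\varphi_s(\alpha(r+1))\leq c/\varphi_s(\alpha(r))$ for a constant $c$. The $k$ assigned to $r$ therefore contribute at most $c\,\varphi_t(\alpha(r))/\varphi_s(\alpha(r))$ to $\sum_k\varphi_t(e_k)$, and these bounds have a finite sum. Under weak doubling, $\varphi_t(2e_k)=O(\varphi_u(e_k))$ for $u\in(s,t)$, which gives the last claim.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:packmink}
If $\psi$ is summable, then $\dimpack^\psi(E)\leq\Dimm^\psi(E)$ for every subset $E$ of a metric space.
\end{lemma}

\begin{proof}
Let $\Dimm^\psi(E)<s<t$, and let $\delta\leq1$ be so small that $N(E,r)\psi_s(r)\leq1$ for all $r\leq\delta$. Consider a finite $\delta$-packing of $E$ with radii $r_1\geq r_2\geq\cdots$. No ball of radius $r_k$ contains two of the first $k$ centers, since its own center would then lie in two balls of the packing. Hence $k\leq N(E,r_k)\leq1/\psi_s(r_k)$, so $r_k\leq e_k(\psi_s)$. It follows that
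\[P^{\psi_t}_\delta(E)\leq\sum_k\psi_t\big(\min\{2e_k(\psi_s),\delta\}\big).\]
This tends to 0 with $\delta$ by dominated convergence, so $P^{\psi_t}(E)=0$.
\end{proof}

\section{Gauged Algorithmic Dimensions}\label{sec:alg}

Fix a function $f:\{0,1\}^*\to X$ whose range $D$ is dense, and fix an optimal universal oracle machine $U$. For an oracle $A\subseteq\N$ and $q\in D$, the plain Kolmogorov complexity $\C^A(q)$ is the least length of a program $\pi$ with $f(U^A(\pi))=q$. For $x\in X$, let
\[\C^A_\delta(x)=\min\{\C^A(q)\mid q\in D\cap B_\delta(x)\}.\]

\begin{defn}[gauged algorithmic dimensions]
The \emph{$\varphi$-gauged algorithmic dimension} and \emph{strong algorithmic dimension} of $x$ relative to $A$ are
\begin{align*}
\dim^{\varphi,A}(x)&=\inf\Big\{s\;\Big|\;\liminf_{\delta\to0^+}2^{\C^A_\delta(x)}\varphi_s(\delta)=0\Big\},\\
\Dim^{\varphi,A}(x)&=\inf\Big\{s\;\Big|\;\limsup_{\delta\to0^+}2^{\C^A_\delta(x)}\varphi_s(\delta)=0\Big\}.
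\end{align*}
\end{defn}

Because $\varphi$ is a gauge family, replacing ``$=0$'' by ``$<\infty$'' changes neither infimum. The only property of Kolmogorov complexity that we need is that $2^{\C^A(q)}$ behaves like the position of $q$ in a list.

\begin{observation}\label{obs:list}\leavevmode
\begin{enumerate}
\item Given countably many sequences in $D$, there is an oracle $A$ such that each of these sequences $q_1,q_2,\ldots$ satisfies $2^{\C^A(q_k)}=O(k)$. The constant may depend on the sequence.
\item Given an oracle $A$, there is a finite or infinite list $q_1,q_2,\ldots$ of all of $D$ with $k<2\cdot2^{\C^A(q_k)}$ for all $k$.
\end{enumerate}
\end{observation}

\begin{proof}
For part 1, let $A$ encode a table whose $(j,k)$ entry is an $f$-preimage of the $k$th term of the $j$th sequence. For fixed $j$, a machine can look up this entry given $k$ in binary. For part 2, list $D$ in order of nondecreasing complexity, and note that fewer than $2^{m+1}$ programs have length at most $m$.
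\end{proof}

\section{The General Point-to-Set Principle}\label{sec:p2s}

In each of the two theorems below, part 1 gives an inequality ``$\geq$'' of~\eqref{eq:p2s} and part 2 gives its converse. By Lemma~\ref{lem:summable}, part 2 applies to every weakly doubling family that has a precision family. We may assume that $E$ is nonempty.

\begin{theorem}[point-to-set principle for Hausdorff dimension]\label{thm:haus}
Let $E\subseteq X$, and let $\varphi$ be a gauge family.
\begin{enumerate}
\item Some oracle $A$ satisfies $\sup_{x\in E}\dim^{\varphi,A}(x)\leq\dimh^\varphi(E)$.
\item If $\varphi$ is summable, then every oracle $A$ satisfies $\sup_{x\in E}\dim^{\varphi,A}(x)\geq\dimh^\varphi(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}\leavevmode
\begin{enumerate}
\item Let $s>\dimh^\varphi(E)$ be rational. A set of diameter less than $r$ lies in a ball of radius $r$ centered in $D$. So, by the continuity of $\varphi_s$, for each $m\geq1$ we can cover $E$ by countably many balls centered in $D$ whose radii $r$ satisfy $\sum\varphi_s(r)<2^{-m}$. Pool these covers. The total sum is less than 1, so we can list the balls as $B_{r_1}(q_1),B_{r_2}(q_2),\ldots$ with $r_1\geq r_2\geq\cdots$, and then $k\varphi_s(r_k)\leq1$.

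Apply Observation~\ref{obs:list}(1) to the sequences $(q_k)$ obtained for all such $s$. Each $x\in E$ lies in balls $B_{r_k}(q_k)$ of arbitrarily small radius, and for these
\[2^{\C^A_{r_k}(x)}\varphi_s(r_k)=O(k\varphi_s(r_k))=O(1).\]
Hence $\dim^{\varphi,A}(x)\leq s$.

\item Let $\sup_{x\in E}\dim^{\varphi,A}(x)<s<t$, write $e_k=e_k(\varphi_s)$, and list $D$ as in Observation~\ref{obs:list}(2). Let $x\in E\setminus D$. For arbitrarily small $\delta$ there is a $k$ with $\rho(x,q_k)<\delta$ and $k\varphi_s(\delta)\leq1$, whence $x\in B_{e_k}(q_k)$. These $k$ are unbounded because $x\notin D$. So, for every $m$, the balls $B_{e_k}(q_k)$ with $k\geq m$ cover $E\setminus D$. Since $D$ is countable,
\[H^{\varphi_t}(E)=H^{\varphi_t}(E\setminus D)\leq\lim_{m\to\infty}\sum_{k\geq m}\varphi_t(2e_k)=0.\qedhere\]
\end{enumerate}
\end{proof}

\begin{theorem}[point-to-set principle for packing dimension]\label{thm:pack}
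Let $E\subseteq X$, and let $\varphi$ be a gauge family.
\begin{enumerate}
\item Some oracle $A$ satisfies $\sup_{x\in E}\Dim^{\varphi,A}(x)\leq\dimpack^\varphi(E)$.
\item If $\varphi$ is summable, then every oracle $A$ satisfies $\sup_{x\in E}\Dim^{\varphi,A}(x)\geq\dimpack^\varphi(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}\leavevmode
\begin{enumerate}
\item Let $s>\dimpack^\varphi(E)$ be rational, and cover $E$ by countably many nonempty sets $E_i$ with $P_0^{\varphi_s}(E_i)<\infty$. For large $n$, choose $\delta_n$ with $\varphi_s(\delta_n)=2^{-n}$. These numbers decrease strictly to 0. Fix $i$. By~\eqref{eq:sep}, for large $n$ a maximal $\delta_n$-separated subset of $E_i$ has $O(2^n)$ points. Moving each point by less than $\delta_{n-1}-\delta_n$, we obtain a set $F_n\subseteq D$ of $O(2^n)$ points whose $\delta_{n-1}$-balls cover $E_i$. Write out the sets $F_n$ one after another. In the resulting sequence, the points of $F_n$ have positions $O(2^n)$.

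Apply Observation~\ref{obs:list}(1) to the sequences obtained for all $s$ and $i$. If $x\in E_i$ and $\delta_{n-1}\leq\delta<\delta_{n-2}$, then
\[2^{\C^A_\delta(x)}\varphi_s(\delta)\leq O(2^n)\cdot2^{2-n}=O(1).\]
Hence $\Dim^{\varphi,A}(x)\leq s$.

\item Let $s>\sup_{x\in E}\Dim^{\varphi,A}(x)$. Then $E$ is the union of the sets
\[E_i=\big\{x\in E\;\big|\;2^{\C^A_\delta(x)}\varphi_s(\delta)\leq1\text{ for all }\delta<1/i\big\},\qquad i\geq1.\]
Observation~\ref{obs:list}(2) gives $N(E_i,\delta)\leq2/\varphi_s(\delta)$ for $\delta<1/i$, so $\Dimm^\varphi(E_i)\leq s$. By Lemma~\ref{lem:packmink}, $\dimpack^\varphi(E)\leq s$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}\label{rem:half}
Suppose only that $\varphi$ has a precision family, and let $\varphi'_s(\delta)=\varphi_s(\delta/2)$. Lemma~\ref{lem:summable}(2) says that $\sum_k\varphi'_t(2e_k(\varphi_s))<\infty$ for $s<t$. Reading $\varphi'_t$ for the gauge with parameter $t$ in the proofs of Lemma~\ref{lem:packmink} and Theorem~\ref{thm:haus}(2), we obtain part 2 of both theorems with $\dimh^{\varphi'}(E)$ and $\dimpack^{\varphi'}(E)$ on the right. Example~\ref{ex:doubling} shows that $\varphi'$ cannot in general be replaced by $\varphi$.
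\end{remark}

\section{Hyperspace Dimension Theorems}\label{sec:hyper}

For $E\subseteq X$, the \emph{hyperspace} $\cK(E)$ is the collection of nonempty compact subsets of $E$. We regard it as a subset of $\cK(X)$, which carries the Hausdorff metric
\[\rhoH(L,L')=\max\Big\{\max_{x\in L}\rho(x,L'),\ \max_{y\in L'}\rho(y,L)\Big\}.\]

\begin{defn}[local dimension]
The \emph{local upper Minkowski dimension} of $E$ at $x$ is
\[\Dimm^\varphi(E,x)=\inf_{r>0}\Dimm^\varphi(E\cap B_r(x)).\]
\end{defn}

We begin with the standard counting bound.

\begin{lemma}\label{lem:count}
For every gauge family $\varphi$ and every $E\subseteq X$, $\Dimm^{\jump}(\cK(E))\leq\Dimm^\varphi(E)$.
\end{lemma}

\begin{proof}
If the $\delta$-balls about a finite set $F$ cover $E$, then each $L\in\cK(E)$ is at distance less than $\delta$ from $\{y\in F\mid B_\delta(y)\cap L\neq\emptyset\}$. Thus $N(\cK(E),\delta)\leq2^{N(E,\delta)}$. If $s>\Dimm^\varphi(E)$, then $N(E,\delta)\leq1/(2\varphi_s(\delta))$ for small $\delta$, so $N(\cK(E),\delta)\jump_s(\delta)\leq2^{-1/(2\varphi_s(\delta))}\to0$.
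\end{proof}

The next lemma replaces the entire algorithmic part of the original proof.

\begin{lemma}[coin tossing]\label{lem:coins}
If $\varphi$ is weakly doubling, $x\in E$, and $0<s<\Dimm^\varphi(E,x)$, then $P^{\jump_s}(\cK(E))\geq1$.
\end{lemma}

\begin{proof}
Fix $t$ with $s<t<\Dimm^\varphi(E,x)$. Each set $V=E\cap B_r(x)$ has $\limsup_{\delta\to0^+}N(V,\delta)\varphi_t(\delta)>0$, so by~\eqref{eq:doubling} there are arbitrarily small $\delta$ with
\begin{equation}\label{eq:many}
N(V,2\delta)\geq1+1/\varphi_s(\delta).
\end{equation}

Let $S_0=\{x\}$ and $\delta_0=1$. Given a finite $2\delta_{n-1}$-separated set $S_{n-1}$, choose $\delta_n<\delta_{n-1}/2$ satisfying~\eqref{eq:many} for $V=E\cap B_{\delta_{n-1}}(x)$. Add points of $V$ to $S_{n-1}$ one at a time, keeping the set $2\delta_n$-separated, until it has at least $1+1/\varphi_s(\delta_n)$ points, and call the result $S_n$. This is possible because, by~\eqref{eq:many}, the $2\delta_n$-balls about fewer points cannot cover $V$.

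Let $S=\bigcup_nS_n$ and $\Omega=\{L\mid x\in L\subseteq S\}$. Since $S\setminus S_n\subseteq B_{\delta_n}(x)$ for every $n$, all members of $\Omega$ are compact, so $\Omega\subseteq\cK(E)$. For the same reason, each point of $S_n\setminus\{x\}$ is at distance at least $\delta_n$ from every other point of $S$. Hence, for $L,L'\in\Omega$,
\begin{equation}\label{eq:trace}
L\cap S_n\neq L'\cap S_n\implies\rhoH(L,L')\geq\delta_n.
\end{equation}

Choose $L\in\Omega$ at random by tossing a fair coin for each point of $S\setminus\{x\}$, and let $\mu$ be the associated outer measure on $\Omega$. For $n\geq1$, each possible value of $L\cap S_n$ has probability $2^{1-|S_n|}\leq\jump_s(\delta_n)$. Given any $\cE\subseteq\cK(X)$, let $m_n$ be the number of values that $L\cap S_n$ takes on $\cE\cap\Omega$. By~\eqref{eq:trace} and~\eqref{eq:sep},
\[\mu(\cE\cap\Omega)\leq m_n\,\jump_s(\delta_n)\leq P^{\jump_s}_{\delta_n}(\cE).\]
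Letting $n\to\infty$ gives $\mu(\cE\cap\Omega)\leq P_0^{\jump_s}(\cE)$. Every countable cover $\{\cE_i\}$ of $\cK(E)$ therefore has $\sum_iP_0^{\jump_s}(\cE_i)\geq\mu(\Omega)=1$.
\end{proof}

Parts 2 and 3 of our main theorem contain Theorems 5.2 and 5.4 of~\cite{LLM}, respectively. Infinite dimensions are allowed.

\begin{theorem}[hyperspace packing dimension formula]\label{thm:main}
Let $X$ be a separable metric space, let $E\subseteq X$, and let $\varphi$ be a weakly doubling gauge family.
\begin{enumerate}
\item $\dimpack^{\jump}(\cK(E))=\sup_{x\in E}\Dimm^\varphi(E,x)$.
\item If $E$ is compact, then $\dimpack^{\jump}(\cK(E))=\Dimm^{\jump}(\cK(E))=\Dimm^\varphi(E)$.
\item If $\varphi$ has a precision family, then $\dimpack^{\jump}(\cK(E))\geq\dimpack^\varphi(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d=\sup_{x\in E}\Dimm^\varphi(E,x)$, with $\sup\emptyset=0$. Lemma~\ref{lem:coins} gives $d\leq\dimpack^{\jump}(\cK(E))$. Lemmas~\ref{lem:summable}(1), \ref{lem:packmink}, and~\ref{lem:count} give, for every $F\subseteq X$,
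\begin{equation}\label{eq:chain}
\dimpack^{\jump}(\cK(F))\leq\Dimm^{\jump}(\cK(F))\leq\Dimm^\varphi(F).
\end{equation}
If $d=\infty$, all three parts follow. Otherwise let $s>d$. Every point of $E$ is the center of a ball $B$ with $\Dimm^\varphi(E\cap B)<s$. By separability, countably many of these balls, $B^1,B^2,\ldots$, cover $E$. The sets $E_n=E\cap(B^1\cup\cdots\cup B^n)$ satisfy $\Dimm^\varphi(E_n)<s$, and each compact subset of $E$ lies in one of them.
\begin{enumerate}
\item We have $\cK(E)=\bigcup_n\cK(E_n)$, so~\eqref{eq:chain} gives $\dimpack^{\jump}(\cK(E))\leq s$. Let $s\to d$.
\item Here $E=E_n$ for some $n$, so $\Dimm^\varphi(E)<s$. Thus $\Dimm^\varphi(E)\leq d$, and~\eqref{eq:chain} with $F=E$ is a chain of equalities.
\item We have $E=\bigcup_nE_n$, so Lemmas~\ref{lem:summable}(2) and~\ref{lem:packmink} give $\dimpack^\varphi(E)\leq s$. Thus $\dimpack^\varphi(E)\leq d$.\qedhere
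\end{enumerate}
\end{proof}

\section{Conclusion}

The packing dimension of a hyperspace is a local quantity, and it is detected by compact sets that have only one limit point. This explains why no regularity of $E$ is needed. It also explains the failure of~\eqref{eq:compact} for $E=\{1/n\mid n\geq1\}$, noted in~\cite{LLM}. For the canonical family, Theorem~\ref{thm:main} assigns dimension 0 to $\cK(E)$ and dimension $1/2$ to $\cK(E\cup\{0\})$. Likewise it assigns dimension 1 to the hyperspace of the countable set $\Q\cap[0,1]$.

The coin-tossing argument controls only a sparse sequence of scales. It therefore does not settle the question, raised in~\cite{LLM}, of a hyperspace theorem for Hausdorff dimension.

\begin{thebibliography}{99}

\bibitem{BEK} R. Balka, M. Elekes, and V. Kiss. The range of dimensions of microsets. arXiv:2102.13059, 2021.

\bibitem{Edga01} G. A. Edgar. Packing measure in general metric space. \emph{Real Analysis Exchange}, 26:831--852, 2001.

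\bibitem{Falc14} K. Falconer. \emph{Fractal Geometry: Mathematical Foundations and Applications}. Wiley, third edition, 2014.

\bibitem{JoyPre95} H. Joyce and D. Preiss. On the existence of subsets of finite positive packing measure. \emph{Mathematika}, 42:15--24, 1995.

\bibitem{LutLut18} J. H. Lutz and N. Lutz. Algorithmic information, plane Kakeya sets, and conditional dimension. \emph{ACM Transactions on Computation Theory}, 10(2), 2018.

\bibitem{LLM} J. H. Lutz, N. Lutz, and E. Mayordomo. Extending the reach of the point-to-set principle. \emph{Information and Computation}, 294, 2023. Our references to statements and numbering are to arXiv:2004.07798.

\bibitem{Mayo22} E. Mayordomo. A point to set principle for finite-state dimension. arXiv:2208.00157, 2022.

\bibitem{McC95} M. McClure. Entropy dimensions of the hyperspace of compact sets. \emph{Real Analysis Exchange}, 21(1):194--202, 1995/96.

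\bibitem{McC96} M. McClure. The Hausdorff dimension of the hyperspace of compact sets. \emph{Real Analysis Exchange}, 22(2):611--625, 1996/97.

\bibitem{Miya26} K. Miyabe. Ball codes: A coding characterization of Hausdorff and packing dimensions. arXiv:2608.29561, 2026.

\bibitem{Orpo21} T. Orponen. Combinatorial proofs of two theorems of Lutz and Stull. arXiv:2002.01743, 2020.

\bibitem{Tric82} C. Tricot. Two definitions of fractional dimension. \emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 91:57--74, 1982.

\end{thebibliography}

\appendix

\section{Examples for Sections~\ref{sec:classical} and~\ref{sec:p2s}}

These examples justify the two points made in the introduction about the statements in~\cite{LLM}. No proof above depends on them. The difference between radius-based and diameter-based packing measures is well known; see~\cite{Edga01}.

\begin{example}[packings must be weighted by radius]\label{ex:radius}
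Let $X=\{0,1\}^\omega$. For $x\neq y$, let $\rho(x,y)=2^{-k!}$, where $k\geq1$ is least such that the first $k!$ bits of $x$ and $y$ differ. Then $X$ is compact and $N(X,2^{-k!})=2^{k!}$, so $\Dimm^{\widetilde\theta}(\cK(X))\geq1$ by Theorem~\ref{thm:main}(2).

Each ball in $\cK(X)$, other than the whole space, consists of the compact sets that meet exactly a prescribed family of cylinders of length $k!$, for some $k$. There are fewer than $2^{2^{k!}}$ such balls, and each has set-theoretic diameter $2^{-(k+1)!}$. The series $\sum_k2^{2^{k!}}\,\widetilde\theta_s(2^{-(k+1)!})$ converges for every $s>0$. So if balls were weighted by their set-theoretic diameters, $\cK(X)$ would have $\widetilde\theta$-gauged packing dimension 0, and~\eqref{eq:compact} would fail.
\end{example}

\begin{example}[a precision family alone does not give~\eqref{eq:p2s}]\label{ex:doubling}
The gauge family $\varphi_s(\delta)=2^{-s/\delta}$ has the precision family $\alpha_s(r)=1/(r+1)$. Let $X=c_0$ with the supremum norm, let $f$ be a standard enumeration of the finitely supported rational sequences, and let $E=\prod_{n\geq1}\{-1/n,1/n\}$. The first $\lfloor1/\delta\rfloor$ signs of $x\in E$ specify a point of $D\cap B_\delta(x)$. Hence $\C^\emptyset_\delta(x)\leq1/\delta+O(1)$, and $\dim^{\varphi,\emptyset}(x)\leq\Dim^{\varphi,\emptyset}(x)\leq1$.

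Let $\mu$ be the fair-coin outer measure on $E$. The points of a set $F\subseteq E$ of diameter $d>0$ agree in all coordinates $n<2/d$, so $\mu(F)\leq2\varphi_2(d)$. Thus $H^{\varphi_2}(E)\geq1/2$. Also, points that differ among the first $n$ coordinates are at distance at least $2/n$, and $\varphi_2(2/n)=2^{-n}$. So~\eqref{eq:sep} gives $\mu(F)\leq P_0^{\varphi_2}(F)$ for every $F\subseteq E$, and $P^{\varphi_2}(E)\geq1$. Therefore $\dimh^\varphi(E)\geq2$ and $\dimpack^\varphi(E)\geq2$, and both identities in~\eqref{eq:p2s} fail.
\end{example}

\end{document}
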